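\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}

\begin{document}

\title[Equal binomial coefficients]
{Equal binomial coefficients, and algebraic families of collisions
in Pascal's triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in any given direction, the left half of Pascal's
triangle contains only finitely many nontrivial pairs of equal entries,
apart from the Fibonacci family of Lind and Singmaster.  In particular
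we settle the case of fixed differences left open by Jenkins.  We deduce
that the Fibonacci family is the only infinite family of such pairs which
lies on an algebraic curve and, in the interior of the triangle, the only
one which lies on an algebraic surface.
\end{abstract}

\maketitle


\section{Introduction}

An old problem about Pascal's triangle is to determine its repeated
entries.  We call a quadruple $(n,k,m,l)$ of positive integers a
\emph{collision} if
\[
\binom nk=\binom ml\qquad\text{and}\qquad 2\le k<l\le m/2;
\]
these conditions force $m<n$.  A collision is \emph{sporadic} unless
$n-m=l-k=1$.  Our main result is as follows.

\begin{thm}\label{slope}
For each positive rational number $r$, there are only finitely many
sporadic collisions with $n-m=r(l-k)$.
\end{thm}

The collisions which are not sporadic were found by Lind \cite{Lind} and
Singmaster \cite{Sing75} (see also \cite{Tovey}).  They are given in terms
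of Fibonacci numbers by $n=F_{2j+2}F_{2j+3}$ and $k=F_{2j}F_{2j+3}$ with
$j\ge1$, the first being $\binom{15}{5}=\binom{14}{6}$.

The known sporadic collisions account for the values $120$, $210$, $1540$,
$3003$, $7140$, $11628$ and $24310$.  De Weger \cite{dW} conjectured that
there are no others, and there is extensive numerical evidence for this
\cite{BBW}.  Theorem~\ref{slope} is a case of the qualitative form of his
conjecture:

\begin{conjecture}\label{finite}
There are only finitely many sporadic collisions.
\end{conjecture}

This would imply Singmaster's conjecture \cite{Sing71} that the number of
occurrences in Pascal's triangle of an integer greater than $1$ is bounded
by an absolute constant.  We do not prove either conjecture in full.

The earlier finiteness theorems we know of fix two of the four variables, so
that the collisions become integral points on a single curve.  Beukers,
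Shorey and Tijdeman \cite{BST} treated the case that $k$ and $l$ are fixed.
Jenkins \cite{Jenkins} instead fixed the differences $a=n-m$ and $b=l-k$.
He proved finiteness when $a\ne b$, and left open whether the Fibonacci
family has analogues with $a=b\ge2$.  The first step towards
Theorem~\ref{slope} is to show that it does not.

\begin{thm}\label{fixed}
Let $a$ and $b$ be positive integers.  The equation
$\binom nk=\binom{n-a}{k+b}$ has infinitely many solutions in integers with
$0\le k\le n-a-b$ if and only if $a=b=1$.
\end{thm}

Theorem~\ref{slope} concerns infinitely many of these curves at once, and
their degrees are unbounded.  Siegel's theorem on integral points, on which
\cite{BST} and \cite{Jenkins} rest, cannot rule out that each curve
contributes a few collisions.  A different approach is due to Matom\"aki,
Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{MRSTT}, who proved
Singmaster's conjecture in the interior of the triangle: a large integer
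occurs at most twice as $\binom nk$ with
$\exp((\log n)^{2/3+\epsilon})\le k\le n/2$.  Their argument excludes three
equal entries, but it has to allow two, because of the Fibonacci family.

We will use Theorem~\ref{slope} to show that, in the same region, no other
family of collisions depends algebraically on one or two parameters.

\begin{thm}\label{interior}
Let $\epsilon>0$, and let $V$ be a subvariety of $\A^4_{\C}$.  Suppose
either that $\dim V\le2$, or that the projection of $V$ to the
$(n,k)$-plane is not dominant.  Then $V$ contains only finitely many
sporadic collisions with $k\ge\exp((\log n)^{2/3+\epsilon})$.
\end{thm}

For example, if $k$ is large then neither $\binom{3k}{k}$ nor
$\binom{k^2}{k}$ occurs in any earlier row.  For curves, the restriction to
the interior can be dropped.

\begin{cor}\label{curves}
Every algebraic curve in $\A^4_{\C}$ contains only finitely many sporadic
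collisions.
\end{cor}

Here is an outline of the proof of Theorem~\ref{slope}.  Write
$(a,b)=(gp,gq)$, where $r=p/q$ in lowest terms.  By Theorem~\ref{fixed} we
may assume that $g\to\infty$, and an estimate from \cite{MRSTT} shows that
$g$ is smaller than any fixed power of $n$.  Although the curves attached to
the various $g$ have growing degree, the collisions on all of them approach
the same point at infinity, and the branches through that point are
specializations of one formal series whose coefficients are polynomials in
$g$.  Runge's method \cite{Runge} therefore yields a single polynomial which
vanishes at all but finitely many of the collisions.  This forces the formal
series to be algebraic.  Finally, as $g\to\infty$ the rescaled branches
converge to a curve defined by an equality of two entropies, and a monodromy
argument shows that this curve is transcendental.

The device of extracting a $g$-th root from products of consecutive
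integers whose lengths are multiples of $g$ goes back to Saradha and Shorey
\cite{SS}, and to Saradha, Shorey and Tijdeman \cite{SST}.  They used it for
equalities between two such products.  A collision is a relation among three
products, in which the variables are no longer separated.

Section~\ref{previous} collects the known results that we need.  We prove
Theorem~\ref{fixed} in Section~\ref{sec fixed}.  In Section~\ref{sec slope}
we prove Theorem~\ref{slope}, assuming a transcendence statement which is
established in Section~\ref{sec trans}.  Theorem~\ref{interior} and
Corollary~\ref{curves} are proved in Section~\ref{sec var}, and we end with
some cases that remain open.

\begin{notation}
For a collision $(n,k,m,l)$ we always put
\[
a=n-m,\qquad b=l-k,\qquad c=a+b,\qquad g=\gcd(a,b),
\]
and we write $(a,b,c)=(gp,gq,gs)$.  We denote by $\alpha=\alpha(p,q)$ the
unique solution in $(0,1)$ of $\alpha^q=(1-\alpha)^s$; since $s>q$, we have
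$\alpha<1/2$.  There are finitely many collisions for each $n$, so
$n\to\infty$ along any infinite set of collisions, and $o(1)$ refers to this
limit.  `Almost all' means all but finitely many.
\end{notation}


\section{Previous results}
\label{previous}

\subsection{Binomial coefficients}

The analytic input to our proofs is the distance estimate of Matom\"aki,
Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite[\S1]{MRSTT}, which they
obtained by comparing the prime factorizations of the two sides of a
collision.

\begin{thm}\label{distance}
For each $\epsilon>0$ there is a constant $C_\epsilon$ with the following
property.  Let $(n,k,m,l)$ be a collision, and put
$L=\exp((\log(n+m))^{2/3+\epsilon})$.  Then $l-k\le C_\epsilon L$.  If
$k\ge L$, then also $n-m\le C_\epsilon L$.
\end{thm}

Thus $b=n^{o(1)}$ along any infinite set of collisions.  Moreover
$c=n^{o(1)}$ along any infinite set of collisions satisfying the inequality
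in Theorem~\ref{interior}: we may assume there that $\epsilon<1/3$, and
apply Theorem~\ref{distance} with $\epsilon/2$.

The next result, from \cite{BST}, is needed only for Corollary~\ref{curves}.

\begin{thm}\label{BSTthm}
For fixed $k$ and $l$, there are only finitely many collisions.
\end{thm}

\subsection{Diophantine results}

We use the following consequences of the theorems of Siegel \cite{Siegel}
and of Baker and Feldman \cite[Thm.~3.1]{Baker}.

\begin{thm}\label{Siegelthm}
If an absolutely irreducible plane curve contains infinitely many points of
$\Z^2$, then its projective closure has at most two points on the line at
infinity.
\end{thm}

\begin{thm}\label{Bakerthm}
Let $\beta_1,\beta_2$ be positive real algebraic numbers.  There is a
constant $C$ such that, for all $B\ge2$ and all integers $b_1,b_2$ with
$|b_i|\le B$, the number $b_1\log\beta_1+b_2\log\beta_2$ either vanishes or
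has absolute value at least $B^{-C}$.
\end{thm}

\subsection{Logarithms of algebraic functions}

The following lemma is classical, and we include its short proof.

\begin{lemma}\label{logs}
Let $T$ be a compact connected Riemann surface, and let $e_i,f_i$ be finitely
many meromorphic functions on $T$, with every $f_i$ nonzero.  Suppose that
$\sum e_i\log f_i=0$ on a nonempty open set, for some branches of the
logarithms.  Then $\sum\ord_P(f_i)\,e_i=0$ for every $P\in T$.
\end{lemma}

\begin{proof}
Remove from $T$ the point $P$, the poles of the $e_i$, and the zeros and
poles of the $f_i$.  In the remaining surface, continue the identity along a
loop which starts in the given open set, runs to a point near $P$, circles
$P$ once, and returns the way it came.  This adds
$2\pi\sqrt{-1}\,\ord_P(f_i)$ to $\log f_i$ and does not change $e_i$.  Now
subtract the original identity.
\end{proof}


\section{The case of fixed differences}
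\label{sec fixed}

In this section we prove Theorem~\ref{fixed}.  Cancelling factorials in
$\binom nk=\binom{n-a}{k+b}$ gives
\begin{equation}\label{product}
\prod_{i=0}^{a-1}(n-i)\prod_{i=1}^{b}(k+i)=\prod_{i=0}^{c-1}(n-k-i).
\end{equation}
We begin with two lemmas on the ratio $k/n$ and its limit.  Put
\[
\Lambda(a,b,t)=b\log t-(a+b)\log(1-t).
\]

\begin{lemma}\label{locate}
Every collision with $n\ge4c^2$ satisfies
\[
\frac1{3c}\le\frac kn\le\frac12,\qquad
\Lambda(a,b,k/n)=O(c^3/n),\qquad
\frac kn=\alpha+O(c^2/n),
\]
where the implied constants are absolute.
\end{lemma}

\begin{proof}
By \eqref{product} we have $n^al^b\ge(n-a-l)^c$, so
\[
\frac ln\ge\Bigl(\frac ln\Bigr)^b\ge\Bigl(1-\frac{a+l}n\Bigr)^c
\ge1-\frac{c(a+l)}n.
\]
Hence $(c+1)k\ge n-c(c+1)$.  Since $c\ge2$ and $n\ge4c^2$, this gives
$k\ge n/(3c)$.  Also $k<m/2<n/2$.  It follows that replacing a factor in
\eqref{product} by $n$, $k$ or $n-k$, as appropriate, changes its logarithm
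by $O(c^2/n)$.  There are $2c$ factors, which proves the second assertion.
The third follows, because $\Lambda(a,b,t)$ vanishes at $t=\alpha$ and has
derivative at least $c$ on $(0,1)$.
\end{proof}

\begin{lemma}\label{degree}
The number $\alpha$ is irrational, and $[\Q(\alpha):\Q]\ge3$ unless $p=q=1$.
\end{lemma}

\begin{proof}
The polynomial $(1-t)^s-t^q$ has leading coefficient $\pm1$ and constant term
$1$.  Hence $\alpha$ is an algebraic unit, and so is $1-\alpha$.  In
particular $\alpha\notin\Q$.  If $\alpha$ is quadratic, then its minimal
polynomial takes values $\pm1$ at both $0$ and $1$, so it is one of
$t^2-t+1$, $t^2-3t+1$ and $t^2\pm t-1$.  The only root of these in $(0,1/2)$
is $(3-\sqrt5)/2$.  In this case $\alpha=(1-\alpha)^2$, whence $s=2q$ and
$p=q=1$.
\end{proof}

To obtain finer information we centre the three products in
\eqref{product}.  For a positive integer $h$, put
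\[
P_h(X)=\prod_{i=1}^h\Bigl(X+i-\frac{h+1}2\Bigr),\qquad
\mu_j(h)=\frac1h\sum_{i=1}^h\Bigl(i-\frac{h+1}2\Bigr)^{2j}.
\]
Then \eqref{product} becomes
\begin{equation}\label{centred}
P_a(x)P_b(y)=P_c(z),
\end{equation}
where
\[
x=\frac{n+m+1}2,\qquad y=\frac{k+l+1}2,\qquad z=x-y+\frac12
\]
all lie in $\frac12\Z$.  The roots of $P_h$ are symmetric about $0$, so for
real $X\ge h$ we have
\begin{equation}\label{expansion}
\frac1h\log P_h(X)=\log X-\sum_{j\ge1}\frac{\mu_j(h)}{2jX^{2j}},
\qquad 0\le\mu_j(h)\le(h/2)^{2j}.
\end{equation}
In terms of Bernoulli polynomials,
$h\mu_j(h)=2B_{2j+1}((h+1)/2)/(2j+1)$, and the right side vanishes at $h=0$.
Thus $\mu_j$ is a polynomial over $\Q$ with leading term
$(h/2)^{2j}/(2j+1)$.  For instance, $\mu_1(h)=(h^2-1)/12$.

\begin{prop}\label{diagonal}
There is an absolute constant $C$ such that every collision with
$a=b\ge2$ satisfies $n\le Ca^2$.
\end{prop}

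\begin{proof}
Suppose that $n/a^2$ is large; all implied constants below are absolute.  By
Lemma~\ref{locate}, each of $x$, $y$, $z$ is comparable to $n$.  Equations
\eqref{centred} and \eqref{expansion} give
\begin{equation}\label{second order}
\log\frac{xy}{z^2}=\frac{a^2-1}{24}\Bigl(\frac1{x^2}+\frac1{y^2}\Bigr)
-\frac{4a^2-1}{12z^2}+O(a^4/z^4).
\end{equation}
In particular $xy=z^2+O(a^2)$.  Therefore
\[
x^2+y^2=(z-\tfrac12)^2+2xy=3z^2-z+O(a^2),
\]
so that $z^2(x^{-2}+y^{-2})=3-1/z+O(a^2/z^2)$.  The left side of
\eqref{second order} equals $xy/z^2-1+O(a^4/z^4)$.  Multiplying
\eqref{second order} by $-24z^2$, we find that
\[
24(z^2-xy)-(5a^2+1)=\frac{a^2-1}{z}+O(a^4/z^2).
\]
The left side is an integer.  Since $a^2-1\ge3a^2/4$, the right side lies
strictly between $0$ and $1$ once $n/a^2$ is large enough.  This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
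For $a=b=1$ we have the Fibonacci family.  Conversely, suppose that there are
infinitely many solutions.  Dividing \eqref{product} by $n^c$, we see that
every limit point $t\in[0,1]$ of $k/n$ satisfies $t^b=(1-t)^c$.  Thus
$k/n\to\alpha\in(0,1/2)$, and so almost all of the solutions are collisions.
Proposition~\ref{diagonal} now excludes $a=b\ge2$.

The case $a\ne b$ is Jenkins's theorem; we include the argument.  Some
absolutely irreducible component of the plane curve \eqref{product} contains
infinitely many of the solutions, and is therefore defined over $\Q$.  Its
closure contains the point $(1:\alpha:0)$ at infinity, and hence all the
conjugates of this point.  By Lemma~\ref{degree} there are at least three of
these, contrary to Theorem~\ref{Siegelthm}.
\end{proof}


\section{The case of fixed slope}
\label{sec slope}

In this section we prove Theorem~\ref{slope}, assuming
Proposition~\ref{trans} below.  We fix $p$ and $q$, and put
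$K=\Q(\alpha)\subset\R$.

We first write \eqref{centred} in a form which does not depend on $g$.  Let
$M_j(U,V)=V^{2j}\mu_j(U/V)$.  This is a homogeneous polynomial of degree $2j$
over $\Q$, and
\begin{equation}\label{top}
M_j(U,0)=\frac{(U/2)^{2j}}{2j+1}.
\end{equation}
With the abbreviation $Z=1-W+V/2$, define
\begin{multline}\label{E}
E(U,V,W)=q\log W-s\log Z\\
-\sum_{j\ge1}\frac1{2j}\Bigl(pM_j(pU,V)+\frac{qM_j(qU,V)}{W^{2j}}
-\frac{sM_j(sU,V)}{Z^{2j}}\Bigr).
\end{multline}
Consider a collision with $(a,b)=(gp,gq)$ and $\min(x,y,z)\ge c$, and put
\[
u=g/x,\qquad v=1/x,\qquad w=y/x.
\]
Take logarithms in \eqref{centred}, divide by $g$, and apply
\eqref{expansion}.  The terms in $\log x$ cancel because $p+q=s$.  We find
that the sum in \eqref{E} converges at $(u,v,w)$, and that
\begin{equation}\label{E zero}
E(u,v,w)=0.
\end{equation}

We can also regard $E$ as a formal power series in $U$, $V$ and $W-\alpha$.
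Since $q\log\alpha=s\log(1-\alpha)$, its constant term vanishes and all its
coefficients lie in $K$.  The coefficient of $W-\alpha$ is
$q/\alpha+s/(1-\alpha)\ne0$.  Hence there is a unique $\eta\in K[[U,V]]$ with
\[
\eta(0,0)=\alpha\qquad\text{and}\qquad E(U,V,\eta)=0.
\]
We do not claim that $\eta$ converges, but it does describe the collisions
asymptotically.

\begin{lemma}\label{asymptotic}
Consider an infinite set of collisions with $(a,b)=(gp,gq)$ and
$g=n^{o(1)}$.  Let $H\in\Z[U,V,W]$ and $N\ge1$, and let $H_N(U,V)$ be the sum
of the terms of degree less than $N$ in $H(U,V,\eta)$.  Then
\[
H(u,v,w)=H_N(u,v)+O(u^N),
\]
where the implied constant does not depend on the collision.
\end{lemma}

\begin{proof}
By Lemma~\ref{locate} we have $(u,v,w)\to(0,0,\alpha)$, and \eqref{E zero}
holds for almost all of the collisions.  Let $E_N$ be obtained from \eqref{E}
by deleting the terms with $j\ge N$.  By the bound on $\mu_j$ in
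\eqref{expansion}, the deleted terms contribute $O(u^{2N})$ at $(u,v,w)$.
Thus $E_N(u,v,w)=O(u^{2N})$.

The function $E_N$ is analytic near $(0,0,\alpha)$, where it vanishes and has
nonzero derivative with respect to $W$.  Let $\eta_N(U,V)$ be the analytic
solution of $E_N(U,V,\eta_N)=0$ with $\eta_N(0,0)=\alpha$.  The mean value
theorem gives $w=\eta_N(u,v)+O(u^{2N})$.  Moreover $E_N\equiv E$ modulo
$(U,V)^{2N}$, so $\eta_N\equiv\eta$ modulo $(U,V)^{2N}$.  Since $0<v\le u$,
the result follows from Taylor's theorem applied to $H(U,V,\eta_N(U,V))$.
\end{proof}

The proof of the following statement is deferred to Section~\ref{sec trans}.

\begin{prop}\label{trans}
The series $\eta(U,0)$ is transcendental over $\C(U)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{slope}]
Write $r=p/q$ in lowest terms, and suppose that infinitely many sporadic
collisions have $(a,b)=(gp,gq)$.  By Theorem~\ref{fixed}, each value of $g$
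occurs only finitely often, so $g\to\infty$.  By Theorem~\ref{distance} we
have $g=n^{o(1)}$, and hence $g=x^{o(1)}$.

We construct an auxiliary polynomial.  Let $G$ and $X$ be indeterminates, and
put
\[
\mathcal Y=X\,\eta(G/X,1/X)\in X\cdot K[G][[1/X]].
\]
Let $\delta=[K:\Q]$.  There are $(2\delta+1)(\delta+1)$ products
$X^i\mathcal Y^j$ with $i,j\ge0$ and $i+j\le2\delta$.  Discard from each of
them the terms involving negative powers of $X$.  What remains is a
polynomial in $X$ of degree at most $2\delta$ with coefficients in $K[G]$,
and such polynomials form a free $\Q[G]$-module of rank only
$(2\delta+1)\delta$.  Hence there is a nonzero $Q\in\Z[G,X,Y]$ such that
\begin{equation}\label{aux}
Q(G,X,\mathcal Y)\in X^{-1}K[G][[1/X]].
\end{equation}

Let $d$ be the total degree of $Q$, and let $Q_d$ be its homogeneous part of
degree $d$.  Put
\[
H(U,V,W)=V^d\,Q(U/V,\,1/V,\,W/V)\in\Z[U,V,W].
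\]
Then $H(U,0,W)=Q_d(U,1,W)$ is a nonzero polynomial.  By
Proposition~\ref{trans}, the series $H(U,V,\eta)$ is nonzero, even after
setting $V=0$.  Its nonzero homogeneous part of least degree, say $i$, has
the form $V^iR(U/V)$ with $0\ne R\in K[G]$.  The leading term of
$Q(G,X,\mathcal Y)$ is then $R(G)X^{d-i}$, so \eqref{aux} shows that $i>d$.

Now apply Lemma~\ref{asymptotic} with $N=i+1$.  It gives
\[
Q(g,x,y)=x^dH(u,v,w)=x^{d-i}\bigl(R(g)+O(g^{i+1}/x)\bigr).
\]
Since $g\to\infty$, the number $|R(g)|$ is eventually bounded below by a
positive constant.  Since $g=x^{o(1)}$, the error term tends to zero, and so
does $x^{d-i}R(g)$.  Thus $Q(g,x,y)$ tends to zero and is almost always
nonzero.  This is impossible, because $Q(g,x,y)\in2^{-d}\Z$.
\end{proof}

\begin{remark}
For $r=1$ there is a shorter argument, since Proposition~\ref{diagonal} and
Theorem~\ref{distance} already bound $n$.  For $r\ne1$ we used Siegel's
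theorem to deal with small values of $g$, so our proof gives no computable
bound for $n$.
\end{remark}


\section{Proof of Proposition~\ref{trans}}
\label{sec trans}

The point of setting $V=0$ is that the series in \eqref{E} can then be summed
in closed form.  Put
\begin{align*}
f_1&=1+pU/2, & f_3&=W+qU/2, & f_5&=1-W-sU/2,\\
f_2&=1-pU/2, & f_4&=W-qU/2, & f_6&=1-W+sU/2.
\end{align*}

\begin{lemma}\label{entropy}
The series $E(U,0,W)$ converges near $(U,W)=(0,\alpha)$, and there
\[
U\,E(U,0,W)=\sum_{i=1}^6(-1)^{i+1}f_i\log f_i.
\]
\end{lemma}

\begin{proof}
Convergence is clear from \eqref{top}.  For $X>0$ and small real $t$,
termwise integration and \eqref{top} give
\[
t\Bigl(\log X-\sum_{j\ge1}\frac{M_j(t,0)}{2jX^{2j}}\Bigr)
=\int_{X-t/2}^{X+t/2}\log\xi\,d\xi
=\Bigl[\xi\log\xi\Bigr]_{X-t/2}^{X+t/2}-t.
\]
Add the instances $(X,t)=(1,pU)$ and $(W,qU)$ of this formula, and subtract
the instance $(1-W,sU)$.  The terms $-t$ cancel because $p+q=s$.  This proves
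the identity for real arguments, and hence in general.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{trans}]
By Lemma~\ref{entropy} and the implicit function theorem, $W=\eta(U,0)$ is
analytic near $U=0$.  Suppose that it is algebraic, and let $T$ be the compact
Riemann surface with function field $\C(U,W)$.  The given branch determines a
point $P_0\in T$ at which $U=0$ and $W=\alpha$.  The $f_i$ are meromorphic
functions on $T$ which do not vanish at $P_0$, and
$\sum(-1)^{i+1}f_i\log f_i=0$ near $P_0$.

Let $P$ be any point of $T$, and put $\nu_i=\ord_P(f_i)$.  By
Lemma~\ref{logs}, the function $\sum(-1)^{i+1}\nu_if_i$ vanishes identically.
Evaluating it at $P_0$ gives
\[
(\nu_1-\nu_2)+(\nu_3-\nu_4)\alpha+(\nu_5-\nu_6)(1-\alpha)=0.
\]
As $\alpha$ is irrational, it follows that $\nu_1-\nu_2+\nu_5-\nu_6=0$.  This
holds for every $P$, so $f_1f_5/(f_2f_6)$ is constant; its value at $P_0$ is
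$1$.  But
\[
f_1f_5-f_2f_6=-U(pW+q),
\]
so $W=-q/p$.  This contradicts $W(P_0)=\alpha>0$.
\end{proof}


\section{Collisions on subvarieties}
\label{sec var}

In this section we prove Theorem~\ref{interior} and Corollary~\ref{curves}.
Both proofs start with the same reduction.

Suppose that $V$ contains an infinite set $\Sigma$ of sporadic collisions.
Replace $V$ by a minimal closed subset containing infinitely many points of
$\Sigma$, and replace $\Sigma$ by $\Sigma\cap V$.  Then $V$ is irreducible,
and it is defined over $\Q$ because $\Sigma$ is dense in it.  Moreover, a
polynomial which does not vanish on $V$ is nonzero at almost all points of
$\Sigma$.  We regard $n,k,l,a,b$ as elements of the function field $\Q(V)$.
By Theorem~\ref{slope}, each value of $a/b$ occurs only finitely often on
$\Sigma$; in particular, $c\to\infty$.

\begin{lemma}\label{size}
Let $t_1,t_2\in\{k,l,a,b\}$.  If $n$ is algebraic over the subfield
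$\Q(t_1,t_2)$ of $\Q(V)$, then there is a constant $C$ such that
$n\le(t_1+t_2)^C$ at almost all points of $\Sigma$.
\end{lemma}

\begin{proof}
On $V$, the function $n$ is a root of a polynomial with coefficients in
$\Z[t_1,t_2]$ whose leading coefficient is nonzero in $\Q(V)$.  At almost all
points of $\Sigma$ this coefficient is a nonzero integer.  There $n$ is at
most the sum of the absolute values of the coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interior}]
Suppose the theorem is false, and take $V$ and $\Sigma$ as above, with the
stated lower bound for $k$ holding on $\Sigma$.  By Theorem~\ref{distance} we
have $c=n^{o(1)}$, so Lemma~\ref{size} shows that $n$ is transcendental over
$\Q(a,b)$.  If $\dim V\le2$ then, since $a/b$ is nonconstant, the field
$\Q(a,b)$ has transcendence degree one and $k$ is algebraic over $\Q(a,b,n)$.
Thus, under either hypothesis, there is a relation $Q(n,k)=0$ on $V$, where
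$Q(X,Y)$ is a nonzero polynomial with coefficients in the subring $\Z[a,b]$
of $\Q(V)$.  If the projection of $V$ to the $(n,k)$-plane is not dominant,
we take $Q$ to have coefficients in $\Z$.

Let $Q_d$ be the homogeneous part of $Q$ of highest degree, and put
$H(t)=Q_d(1,t)$.  Dividing the relation by $n^d$ gives
$|H(k/n)|\le n^{-1+o(1)}$.  The leading coefficient of $H$ is a nonzero
integer at almost all points of $\Sigma$.  Hence $H$ has degree $\rho\ge1$,
and at each such point the specialized polynomial has a complex root $\beta$
with
\[
|\beta-k/n|\le n^{-1/\rho+o(1)}.
\]
By Lemma~\ref{locate}, $k/n$ lies in $[1/(3c),1/2]$.  On the disc of radius
$1/(6c)$ about $k/n$, which almost always contains $\beta$, the function
$\Lambda(a,b,t)$ is holomorphic in $t$ (with principal logarithms) and has
derivative $O(c^2)$.  Using Lemma~\ref{locate} again, we obtain
\begin{equation}\label{small}
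\beta\ne0,1\qquad\text{and}\qquad
|\Lambda(a,b,\beta)|\le n^{-1/\rho+o(1)}.
\end{equation}

\emph{Case 1.} The projection of $V$ to the $(n,k)$-plane is not dominant.

Here $H\in\Z[t]$, so after shrinking $\Sigma$ we may assume that $\beta$ is a
fixed algebraic number.  It is the limit of $k/n$ and is nonzero, so
$0<\beta\le1/2$.  Since $c=n^{o(1)}$, Theorem~\ref{Bakerthm} and
\eqref{small} imply that $\Lambda(a,b,\beta)=0$ at almost all points of
$\Sigma$.  Then $c/b=\log\beta/\log(1-\beta)$ takes the same value infinitely
often, which is a contradiction.

\emph{Case 2.} The dimension of $V$ is at most $2$.

Here the triples $(a,b,\beta)$ lie on an algebraic curve.  After shrinking
$\Sigma$, we may assume that they come from distinct points of the compact
Riemann surface $T$ of one irreducible component, and that these points
converge to some $P\in T$.  We view $a$, $b$, $c$ and $\beta$ as meromorphic
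functions on $T$, and let $\tau$ be a local parameter at $P$.  The function
$c$ has a pole at $P$, so $|\tau|\gg1/c$ at our points.  Also
$0\le\beta(P)\le1/2$, so $\log(1-\beta)$ is holomorphic near $P$.

Suppose that $\beta(P)=0$, and put $\Psi=(c/b)\log(1-\beta)$.  At our points
$b\ge1$, so \eqref{small} gives $\log\beta=\Psi+o(1)$.  Now $|\log\beta|$ is
asymptotic to $\ord_P(\beta)\log(1/|\tau|)$.  On the other hand $\Psi$ is
meromorphic at $P$, so $|\Psi|$ is either bounded or $\gg1/|\tau|$.  This is
impossible.

Thus $\beta(P)>0$, and $\Lambda(a,b,\beta)$ is meromorphic near $P$.  By
\eqref{small}, its values at our points are $O(|\tau|^N)$ for every $N$, so
it vanishes identically:
\[
b\log\beta-c\log(1-\beta)=0.
\]
If $\beta$ were nonconstant, then Lemma~\ref{logs}, applied at a zero of
$\beta$, would give $b=0$.  Hence $\beta$ is constant, and so is $c/b$.  This
is again a contradiction.
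\end{proof}

\begin{proof}[Proof of Corollary~\ref{curves}]
Suppose the corollary is false, and take $V$ and $\Sigma$ as above, with
$\dim V=1$.  If $k$ is nonconstant on $V$, then $n$ is algebraic over
$\Q(k)$.  Lemma~\ref{size} then gives $2k\ge n^{1/C}$ at almost all points of
$\Sigma$, contradicting Theorem~\ref{interior}.  So $k$ is constant.  By
Theorem~\ref{distance} we have $l=k+b=n^{o(1)}$, so Lemma~\ref{size} shows
that $l$ is constant as well.  This contradicts Theorem~\ref{BSTthm}.
\end{proof}


\section{Further problems}

By Theorem~\ref{slope}, the height of the rational number $(n-m)/(l-k)$ would
have to tend to infinity along any counterexample to
Conjecture~\ref{finite}.  Our auxiliary polynomial depends on this number, and
we do not know how to treat all slopes together.  A first test is the case
$n-m=1$ of adjacent rows, with $l-k$ unrestricted.

We also expect Theorem~\ref{interior} to hold without the lower bound on $k$.
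This seems to call for other methods: for the plane defined by $k=2$ and
$m=2l$, it is the assertion that only finitely many central binomial
coefficients are triangular numbers.


\end{document}
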